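\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\hf}{\mathfrak h}
\newcommand{\gf}{\mathfrak g}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the Gaussian law for short sums of trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

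\begin{document}

\begin{abstract}
We give a short proof of Perret-Gentil's theorem that the sums of a trace function over the translates of a set of $H$ elements of $\F_q$ are asymptotically normal when $H\to\infty$ and $\log H=o(\log q)$. The same argument bounds the error on rectangles by $O(H^{-1/2}+(\log H/\log q)^{1/2})$. This improves the known exponent and removes the restriction on the range in the non-self-dual case. We do not determine the joint monodromy group of the shifts, and we compute no moment of a random trace beyond the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $q$ is a power of a prime $p$. Given $t:\F_q\to\C$ and a set $I\subset\F_q$ of size $H$, we study
\begin{equation}\label{eq:S}
S(x)=\frac1{\sqrt H}\sum_{a\in I}t(x+a)
\end{equation}
as a random variable, with $x$ uniform in $\F_q$.

\subsection{Earlier work}
In the range $H\to\infty$, $\log H=o(\log q)$, a Gaussian limit is known in the following cases.
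\begin{itemize}
\item Davenport and Erd\H os \cite{DE} treated the Legendre symbol on intervals. Mak and Zaharescu \cite{MZ} extended this to real projections of hybrid character sums on curves.
\item Lamzouri \cite{Lam} obtained the two-dimensional law for non-real Dirichlet characters. On a rectangle $A$ of area $\mu(A)$, his error term is
\[\ll(1+\mu(A))\big(H^{-1/4}+(\log H/\log q)^{1/2}\big).\]
\item Perret-Gentil \cite{PG} proved a qualitative and a quantitative theorem for all \emph{coherent} families of $\ell$-adic trace functions.
\end{itemize}
Later works deal with prime power moduli \cite{Ric}, longer character sums \cite{Har} and general test functions of Kloosterman angles \cite{PST}. We know of no other proof of the general theorems of \cite{PG}.

The proof in \cite{PG} computes the joint monodromy group of the shifts of $t$ by the Goursat--Kolchin--Ribet criterion (\cite[\S1.8]{ESDE}, \cite{FKM}), and so compares $S$ with a sum of independent random traces. For the rate, it bounds all moments of these traces, group by group, through Schur--Weyl duality and the combinatorics of symplectic and orthogonal tableaux. It concludes with Selberg's approximation of the sign function and a multidimensional Berry--Esseen theorem.

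\subsection{A shorter argument}
We use none of these tools. The proof has three steps.
\begin{enumerate}
\item We model the shifts by Haar measure on their joint monodromy group, whatever this group is. Each shift involves only some of its simple factors, and by Plancherel's formula it shares them with $O(1)$ other shifts.
\item An induction shows that the Laplace transform of such a sum has no zero in a ball of fixed radius. Cauchy's inequality for its logarithm then gives, in one estimate, both the normal approximation and the bounds on high moments.
\item Taylor's formula carries this estimate over to $S$.
\end{enumerate}
The only deep input is Deligne's Riemann hypothesis. The first two steps already give the convergence in law.

As an illustration, let $\psi$ be a nontrivial additive character of $\F_q$ and put
\[\Kl_n(x)=(-1)^{n-1}q^{-(n-1)/2}\sum_{\substack{x_1,\dots,x_n\in\F_q^\times\\ x_1\cdots x_n=x}}\psi(x_1+\dots+x_n).\]

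\begin{theorem*}
Let $t=\Kl_n$ with $n\ge2$, and let $H\ge2$. For every rectangle $A\subset\C$ with horizontal and vertical sides,
\[P(S\in A)=P(\Nc\in A)+O_n\bigg(\frac1{\sqrt H}+\sqrt{\frac{\log H}{\log q}}\bigg),\]
where $\Nc$ is a standard Gaussian, real if $np$ is even and complex if $np$ is odd.
\end{theorem*}

For $n=3$, the general theorem of \cite{PG} has the exponent $1/3$ in the second term and requires $H$ to be smaller than $(\log q)^{4/3}$.

\section{Statement of the results}

\subsection{Trace functions}
Fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\C$. A \emph{sheaf} is a middle-extension $\overline{\mathbb Q}_\ell$-sheaf $\Fc$ on $\mathbb P^1/\F_q$. We view it as a representation of the absolute Galois group $\pi$ of $\F_q(X)$, whose geometric subgroup is denoted by $\pi^\geom$. We write $t_\Fc$ for its trace function, $\Fc^\vee$ for its dual, and $[+a]^*\Fc$ for its pullback by $x\mapsto x+a$. Its \emph{conductor} is the sum of its rank, its number of singularities and its Swan conductors. Its arithmetic and geometric monodromy groups are the Zariski closures of the images of $\pi$ and $\pi^\geom$.

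\begin{theorem}[Deligne]\label{thm:Deligne}
Let $\Sigma\subset\mathbb P^1(\overline\F_q)$ be a finite Galois-stable set containing $\infty$. Let $\Gc$ be a sheaf of rank $r$, lisse and pure of weight $0$ outside $\Sigma$, with all breaks at most $c$. Then
\[\bigg|\frac1q\sum_{x\in\F_q\setminus\Sigma}t_\Gc(x)-\tr(\Frob_q\mid\Gc_{\pi^\geom})\bigg|\le(1+c)\,r\,|\Sigma|\,q^{-1/2},\]
where $\Gc_{\pi^\geom}$ is the space of coinvariants.
\end{theorem}

This is \cite[3.3.1]{Del} combined with the trace formula and the Euler--Poincar\'e formula, which gives $\dim H^1_c\le r(|\Sigma|-1)+rc|\Sigma|$; see \cite[Chapters 2--3]{GKM}. The breaks of a sheaf are at most its conductor. An upper bound on breaks is preserved by shifts, duals, tensor products and subrepresentations \cite[Chapter 1]{GKM}.

\subsection{Admissible sheaves}

\begin{definition}\label{def:adm}
A geometrically irreducible sheaf $\Fc$, pure of weight $0$, is \emph{admissible} in either of the following cases.
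\begin{enumerate}
\item \emph{Semisimple case.} The rank is at least $2$, and the two monodromy groups are equal to the same connected semisimple group $G$. Moreover, for $a\in\F_q^\times$ and $\Lc$ of rank $1$, there is no geometric isomorphism
\begin{equation}\label{eq:shift}
[+a]^*\Fc\cong\Fc\otimes\Lc\qquad\text{or}\qquad[+a]^*\Fc\cong\Fc^\vee\otimes\Lc.
\end{equation}
\item \emph{Kummer case.} We have $\Fc=\Lc_{\chi(f)}$ for a character $\chi$ of $\F_q^\times$ and $f\in\F_q(X)^\times$, and there is no geometric isomorphism \eqref{eq:shift} with $a\in\F_q^\times$ and $\Lc$ trivial. If $\Fc$ is geometrically self-dual, we normalize $f$ by a constant factor so that $t_\Fc$ is real.
\end{enumerate}
We say that $\Fc$ has \emph{real type} if it is geometrically self-dual, and \emph{complex type} otherwise. Accordingly, $\Nc$ is the centered Gaussian in $\C=\R^2$ with covariance matrix $\operatorname{diag}(1,0)$ or $\operatorname{diag}(\frac12,\frac12)$.
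\end{definition}

Section \ref{sec:examples} checks that this covers the hypotheses of \cite{PG}.

\subsection{Qualitative version}

\begin{theorem}\label{thm:qual}
Let $(\Fc_q)_q$ be admissible sheaves over $\F_q$, of bounded conductor and of the same type. Let $I_q\subset\F_q$ satisfy $|I_q|\to\infty$ and $\log|I_q|=o(\log q)$. Then the sums \eqref{eq:S} attached to $t_{\Fc_q}$ and $I_q$ converge in law to $\Nc$.
\end{theorem}

\subsection{Quantitative version}

\begin{theorem}\label{thm:quant}
Let $t$ be the trace function of an admissible sheaf of conductor at most $c$, and let $I\subset\F_q$ have size $H\ge2$. Uniformly over all rectangles $A\subset\C$ with horizontal and vertical sides,
\[P(S\in A)=P(\Nc\in A)+O_c\bigg(\frac1{\sqrt H}+\sqrt{\frac{\log H}{\log q}}\bigg).\]
\end{theorem}

\begin{remark}
The error term stated in \cite[\S2.4]{PG} is
\[\mu(A)\big(q^{-1/2+\varepsilon}+(\log H/\log q)^\beta+H^{-1/2}\big)\]
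with some $\beta<1/2$, and for $G=\mathrm{SL}_n$, $n\ge3$, it requires $H$ to be at most a power of $\log q$. The factor $\mu(A)$ has to be read as $1+\mu(A)$, as in \cite{Lam}. Indeed, if $A$ shrinks to a value of $S$, then $P(S\in A)\ge1/q$, while $\mu(A)$ and $P(\Nc\in A)$ tend to $0$. Theorem \ref{thm:quant} implies the corrected statement, and also the printed one whenever $\mu(A)\gg1$.
\end{remark}

\section{Probabilistic model}\label{sec:model}

In Sections \ref{sec:model}--\ref{sec:quant}, $\Fc$ is admissible of conductor at most $c$, $t=t_\Fc$, $H\ge2$, and constants depend only on $c$ unless stated otherwise. We redefine $t$ to be $0$ at the singularities. This changes $S$ with probability at most $cH/q\ll\log H/\log q$, which affects neither theorem. By purity, the trace function of the dual is now $\bar t$. In particular $t$ is real for real type, since in the semisimple case the two monodromy groups agree.

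Call a family of random variables $(Z_a)_{a\in I}$ \emph{$D$-dependent} if there is a graph on $I$, with all degrees less than $D$, such that any two disjoint sets of vertices with no edge between them index independent subfamilies. For instance, suppose that we are given independent variables, and that $Z_a$ is a function of those indexed by a nonempty set $\Omega_a$. If each $\Omega_a$ meets $\Omega_b$ for at most $D$ values of $b$, then $(Z_a)$ is $D$-dependent.

We write $w^+=w$, $w^-=\bar w$ for complex numbers, and $\rho^+=\rho$, $\rho^-=\rho^\vee$ for representations.

\begin{proposition}\label{prop:model}
There are constants $C,D\ge1$ and random variables $(Z_a)_{a\in I}$, with $|Z_a|\le c$, that have the following properties.
\begin{enumerate}
\item For all $k\ge1$, all $a_1,\dots,a_k\in I$ and all signs $\sigma_1,\dots,\sigma_k$,
\[\bigg|\frac1q\sum_{x\in\F_q}\prod_{i=1}^kt(x+a_i)^{\sigma_i}-\E\prod_{i=1}^kZ_{a_i}^{\sigma_i}\bigg|\le C^kq^{-1/2}.\]
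\item Conditionally on a random variable with finitely many values, the family $(Z_a)$ is $D$-dependent and satisfies $\E Z_a=0$ and $\E Z_a\overline{Z_b}=\delta_{a=b}$. Moreover, the $Z_a$ are real for real type, and conditionally $\E Z_aZ_b=0$ for all $a,b$ for complex type.
\end{enumerate}
\end{proposition}

\subsection{The Kummer case}
Let $m$ be the order of $\chi$. The sheaf depends only on $f$ modulo $m$-th powers. So we may assume that $f$ is a polynomial whose roots have multiplicity less than $m$. These roots are the finite singularities, and there are between $1$ and $c$ of them. Factor $f(X+a)$ into monic irreducibles and put
\[f(X+a)=\gamma\prod_{P\in\Omega_a}P^{v_a(P)},\qquad Z_a=\chi(\gamma)\prod_{P\in\Omega_a}\zeta_P^{v_a(P)},\]
where the $\zeta_P$ are independent uniform $m$-th roots of unity. No conditioning is needed.

The Kummer sheaf of $\prod P^{e_P}$ is trivial if $m$ divides every $e_P$, and geometrically nontrivial otherwise. Its main term in Theorem \ref{thm:Deligne} is therefore $\E\prod\zeta_P^{e_P}$, which gives (1).

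If $\Omega_a$ meets $\Omega_b$, then $a-b$ is a difference of two roots of $f$, so we can take $D=c^2$. Modulo $m$ we have $v_a\not\equiv0$, and $v_a\not\equiv\pm v_b$ for $a\ne b$ because \eqref{eq:shift} is excluded. Finally, $v_a\equiv-v_a$ exactly for real type, and then $\chi(\gamma)=\pm1$. This gives (2).

\subsection{The semisimple case}
The model is the one in Deligne's equidistribution theorem for a coset (see \cite[Chapter 9]{KS}). The decomposition into simple ideals that we use is also the starting point of the Goursat--Kolchin--Ribet criterion; see \cite{FKMS} for a recent flexible form of the latter.

\subsubsection*{Construction}
Let $\rho_a:\pi\to G$ correspond to $[+a]^*\Fc$. Let $\Gamma\supset\Gamma'$ be the Zariski closures in $G^I$ of the images of $\pi$ and $\pi^\geom$ under $(\rho_a)_{a\in I}$. We regard $\rho_a$ as a representation of $\Gamma$.

The Lie algebras $\hf\supset\hf'$ of these groups project onto $\gf=\operatorname{Lie}G$ in every coordinate. The radical of $\hf$ thus projects to $0$ in every coordinate, so $\hf$ is a direct sum of simple ideals $\hf_s$. The ideal complementary to $\hf'$ commutes with $\hf'$, so it too projects to $0$. Hence $\Gamma'$ contains the identity component $\Gamma^0$.

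Let $K$ be a maximal compact subgroup of $\Gamma$. It is Zariski dense in $\Gamma$, so $K'=K\cap\Gamma'$ is Zariski dense in $\Gamma'$. Choose $\gamma\in K$ representing the image of $\Frob_q$ in $\Gamma/\Gamma'$. Let $\theta$ be uniform on $\gamma K'$, and put
\[Z_a=\tr\rho_a(\theta).\]
In any representation $\Lambda$ of $\Gamma$, averaging over $K'$ projects onto the $\Gamma'$-invariants, which are isomorphic to the coinvariants. Therefore
\begin{equation}\label{eq:main}
\tr(\Frob_q\mid\Lambda_{\pi^\geom})=\E\tr\Lambda(\theta).
\end{equation}
Now (1) is Theorem \ref{thm:Deligne} for $\Lambda=\bigotimes_i\rho_{a_i}^{\sigma_i}$, with $r\le c^k$ and $|\Sigma|\le kc+1$.

\subsubsection*{Second moments}
We condition on the connected component $\kappa K^0$ of $K$ that contains $\theta$. Let $\lambda,\lambda'$ be representations of $K$ that are irreducible on $K^0$. Since $\lambda(\kappa)$ is unitary, Schur's orthogonality relations for matrix coefficients give
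\begin{equation}\label{eq:Schur}
\int_{K^0}\tr\lambda(\kappa g)\,\overline{\tr\lambda'(\kappa g)}\,dg=
\begin{cases}1&\text{if }\lambda=\lambda',\\0&\text{if }\lambda\not\cong\lambda'\text{ on }K^0.\end{cases}
\end{equation}
We have $\rho_a(\Gamma^0)=G$. So the restriction of $\rho_a$ to $K^0$ is irreducible and nontrivial, and it is self-dual exactly for real type, in which case $Z_a$ is real.

Suppose that $\rho_a\cong\rho_b^\pm$ on $K^0$. Then $\Lc=\operatorname{Hom}_{\Gamma^0}(\rho_b^\pm,\rho_a)$ is a one-dimensional representation of $\Gamma$, and $\rho_a\cong\rho_b^\pm\otimes\Lc$. After a shift by $-b$ this is of the form \eqref{eq:shift}, so $a=b$. The expectations in (2) now follow from \eqref{eq:Schur}.

\subsubsection*{Bounded dependence}
The group $K^0$ is the product of commuting connected subgroups $K_s$ corresponding to the $\hf_s$. Conditionally, we may thus write $\theta=\kappa\prod_sg_s$ with $g_s\in K_s$ independent and uniform. Then $Z_a$ depends only on the $g_s$ with $s$ in
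\[\Omega_a=\{s:d\rho_a(\hf_s)\ne0\}.\]
It remains to show that $\Omega_a$ meets $\Omega_b$ for only $O(1)$ values of $b$.

The kernel of $d\rho_a$ is stable under $\Gamma$, hence so is the complementary ideal $\bigoplus_{s\in\Omega_a}\hf_s$, and $d\rho_a$ identifies the latter with $\Ad\circ\rho_a$. Each summand is stable under $\Gamma$, because the connected group $G$ preserves the simple ideals of $\gf$. On $K^0$ the $\hf_s$ are irreducible and pairwise non-isomorphic.

Let $\tau$ be the trace function of $\Ad\circ\rho_0$, set to $0$ at the singularities of $\Fc$. This representation is contained in $\Fc\otimes\Fc^\vee$, so Theorem \ref{thm:Deligne}, \eqref{eq:main} and \eqref{eq:Schur} give, for $a,b\in I$,
\[|\Omega_a\cap\Omega_b|=R(a-b)+O(q^{-1/2}),\qquad\text{where}\quad R(h)=\frac1q\sum_{x\in\F_q}\tau(x+h)\overline{\tau(x)}.\]
Geometrically, $\Ad\circ\rho_0$ is a sum of irreducibles of dimension at least $3$, so its Artin--Schreier twists have no coinvariants. By Theorem \ref{thm:Deligne} again, $\hat\tau(y)=q^{-1/2}\sum_x\tau(x)\psi(xy)$ is $O(1)$ for all $y$. Plancherel's formula gives
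\[\sum_{b\in I}|\Omega_a\cap\Omega_b|^2\ll\frac Hq+\sum_{h\in\F_q}|R(h)|^2=\frac Hq+\frac1q\sum_{y\in\F_q}|\hat\tau(y)|^4\ll1.\]
This proves Proposition \ref{prop:model}.\qed

\section{Qualitative version (Theorem \ref{thm:qual})}

\subsection{The Laplace transform of a locally dependent sum}
The next lemma is proved by an induction that is classical in statistical mechanics \cite{Dob,SS}, and we claim no novelty for it. See \cite{Bar} for zero-free regions, \cite[Chapter 9]{FMN} for the corresponding cumulant bounds, and \cite[Lemma 49]{WH} for a one-dimensional version with a similar proof. For $z,w\in\C^d$ we write $z\cdot w=\sum z_jw_j$.

\begin{lemma}\label{lem:Laplace}
Let $(Y_a)_{a\in I}$ be $D$-dependent random vectors in $\R^d$ with $|Y_a|\le B$. Assume that $Z=H^{-1/2}\sum_aY_a$ has mean $0$ and identity covariance. Then
\begin{equation}\label{eq:Laplace}
\E e^{z\cdot Z}=e^{z\cdot z/2}\Big(1+O\big(H^{-1/2}e^{|z|^2/4}\big)\Big)\qquad(z\in\C^d,\ |z|\le\delta\sqrt H),
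\end{equation}
where $\delta>0$ and the implied constant depend only on $B$ and $D$.
\end{lemma}

\begin{proof}
Write $e^{u\cdot Y_a}=1+w_a$. Choose $r=r(B,D)>0$ so that $|w_a|\le(3D^22^D)^{-1}$ for all $u\in\C^d$ with $|u|\le r$. For such $u$ and for $J\subset I$, put $M_J=\E\prod_{b\in J}(1+w_b)$. We show by induction on $|J|$ that
\begin{equation}\label{eq:ratio}
|M_{J\cup\{a\}}-M_J|\le\tfrac12|M_J|\qquad(a\notin J).
\end{equation}
Removing elements one at a time, the induction hypothesis gives $|M_{J'}|\le2^{|J\setminus J'|}|M_J|$ for $J'\subset J$.

The difference in \eqref{eq:ratio} is the sum of $\E\prod_{b\in L}w_b$ over the sets $L\subset J\cup\{a\}$ containing $a$. Group these sets according to the connected component $Q$ of $a$ in $L$, and let $Q^*$ consist of $Q$ and its neighbors. Then $L\setminus Q$ is an arbitrary subset of $J\setminus Q^*$, so by independence
\[M_{J\cup\{a\}}-M_J=\sum_Q\E\Big(\prod_{b\in Q}w_b\Big)M_{J\setminus Q^*}.\]
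There are at most $D^{2j}$ sets $Q$ of size $j$, since each is traced by a walk of $2(j-1)$ steps from $a$ around a spanning tree. For each of them, $|Q^*|\le Dj$. The sum is therefore at most $|M_J|\sum_{j\ge1}3^{-j}$ in absolute value, which proves \eqref{eq:ratio}.

As $M_\varnothing=1$, no $M_J$ vanishes. Add the elements of $I$ one at a time and sum the principal logarithms of the successive ratios. This gives a holomorphic logarithm $\Phi(u)$ of $M_I$ on $|u|<r$, with $\Phi(0)=0$ and $|\Phi|\le H$. Its Taylor polynomial of degree $2$ is $Hu\cdot u/2$. Cauchy's inequalities on lines through $0$ give
\[\Phi(u)=Hu\cdot u/2+O(H|u|^3)\qquad(|u|\le r/2).\]
Take $u=z/\sqrt H$. The error is then $\omega=O(H^{-1/2}|z|^3)$, and $|\omega|\le|z|^2/8$ if $\delta$ is small. Hence $|e^\omega-1|\le|\omega|e^{|\omega|}\ll H^{-1/2}e^{|z|^2/4}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qual}}
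For real type, let $d=1$ and let $\iota$ be the identity of $\R$. For complex type, let $d=2$ and $\iota(w)=\sqrt2(\operatorname{Re}w,\operatorname{Im}w)$. Then $\Nc_d=\iota(\Nc)$ is a standard Gaussian in $\R^d$. Put
\[W=\iota(S),\qquad Z=H^{-1/2}\sum_{a\in I}\iota(Z_a).\]
By Proposition \ref{prop:model}(2), Lemma \ref{lem:Laplace} applies to $Z$ conditionally. Averaging, we see that \eqref{eq:Laplace} holds unconditionally. Each coordinate of $W$ is a linear combination of the $t(x+a)^\pm$ whose coefficients have total modulus at most $\sqrt{2H}\le H$. So Proposition \ref{prop:model}(1) gives, for every multi-index $\beta$,
\begin{equation}\label{eq:moments}
|\E W^\beta-\E Z^\beta|\le(CH)^{|\beta|}q^{-1/2}.
\end{equation}

When $H\to\infty$, \eqref{eq:Laplace} shows that $\E e^{z\cdot Z}\to e^{z\cdot z/2}$ locally uniformly on $\C^d$. Hence the moments of $Z$ tend to those of $\Nc_d$. If $\log H=o(\log q)$, so do the moments of $W$, by \eqref{eq:moments}. As the Gaussian is determined by its moments, the theorem follows.\qed

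\section{Quantitative version (Theorem \ref{thm:quant})}\label{sec:quant}

The rate comes from the same two estimates, \eqref{eq:Laplace} and \eqref{eq:moments}.

\subsection{Smoothing}
We include the proof of the following form of Esseen's smoothing inequality (compare \cite[\S11]{BR}).

\begin{lemma}\label{lem:smooth}
Let $W$ be a bounded random vector in $\R^d$, $d\le2$, and put $\Delta(\xi)=\E e^{i\xi\cdot W}-e^{-|\xi|^2/2}$. For $T\ge1$ and every product of intervals $A$,
\[|P(W\in A)-P(\Nc_d\in A)|\ll\frac1T+\sum_{|\alpha|\le2}\|\partial^\alpha\Delta\|_{L^2(|\xi|\le T)}.\]
\end{lemma}

\begin{proof}
Fix a random vector $V$ whose characteristic function $\varphi$ is smooth and supported in the unit ball; a normalized convolution square of an even bump function will do for $\varphi$. The difference $h$ of the densities of $W+V/T$ and $\Nc_d+V/T$, with $V$ independent, has Fourier transform $\Delta(\xi)\varphi(\xi/T)$. By Cauchy--Schwarz and Plancherel,
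\[\|h\|_1\ll\|(1+|y|^2)h\|_2\ll\sum_{|\alpha|\le2}\|\partial^\alpha\Delta\|_{L^2(|\xi|\le T)}.\]

Let $F(y)=P(W\le y)-P(\Nc_d\le y)$, for the coordinatewise order, and let $s=\sup|F|$. Then $|\E F(y-V/T)|\le\|h\|_1$ for all $y$. Fix $v\in\R^d$ such that $-v\le V\le v$ with probability at least $3/4$. Distribution functions are monotone, and that of $\Nc_d$ is Lipschitz. So on this event
\[\pm F\big(y+(\pm v-V)/T\big)\ge\pm F(y)-O(1/T).\]
Choose the sign of $F(y)$ and take expectations, to get $\|h\|_1\ge\frac34|F(y)|-\frac14s-O(1/T)$. Hence $s\ll\|h\|_1+1/T$. Inclusion--exclusion and passage to the limit give the claim for all $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}
For a small constant $0<\varepsilon\le\min(1,\delta/6)$, put
\[T=\varepsilon\min\Big(H,\frac{\log q}{\log H}\Big)^{1/2},\qquad N=2\lceil15T^2\rceil,\qquad\eta=(CH)^Nq^{-1/2}.\]
We want an error $O(1/T)$, so we may assume that $T\ge1$. By Lemma \ref{lem:smooth}, it is enough to prove that
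\begin{equation}\label{eq:goal}
\partial^\alpha\Delta(\xi)\ll T^{-1}e^{-|\xi|^2/8}\qquad(|\alpha|\le2,\ |\xi|\le T).
\end{equation}
Write $\Delta=\Delta_1+\Delta_2$, where
\[\Delta_1(\xi)=\E e^{i\xi\cdot Z}-e^{-\xi\cdot\xi/2},\qquad\Delta_2(\xi)=\E e^{i\xi\cdot W}-\E e^{i\xi\cdot Z}.\]

For $\zeta$ in the complex polydisc of radius $1$ around $\xi$, \eqref{eq:Laplace} gives
\[\Delta_1(\zeta)\ll H^{-1/2}e^{-|\operatorname{Re}\zeta|^2/4}\ll T^{-1}e^{-|\xi|^2/8}.\]
By Cauchy's inequalities, $\Delta_1$ satisfies \eqref{eq:goal}.

By \eqref{eq:moments}, the derivatives of $\Delta_2$ at $0$ of order less than $N$ have modulus at most $\eta$. Since $N$ is even, its derivatives of order $N$ are bounded on $\R^d$ by
\[\sum_{j=1}^d\big(\E W_{(j)}^N+\E Z_{(j)}^N\big)\le2\eta+\frac{2\,N!}{(6T)^N}\sum_{j=1}^d\E\cosh(6TZ_{(j)})\ll\eta+\frac{N!}{(6T)^N}e^{27T^2}.\]
Here the subscript $(j)$ denotes a coordinate, and we used \eqref{eq:moments}, then \eqref{eq:Laplace} with $|z|=6T$. Apply Taylor's formula to $\partial^\alpha\Delta_2$, with remainder of order $N-|\alpha|$. As $\sum_j|\xi_j|\le2T$, we obtain
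\[\partial^\alpha\Delta_2(\xi)\ll\eta e^{2T}+N^23^{-N}e^{27T^2}.\]
The second term is $O(e^{-T^2})$ because $30T^2\le N\le32T^2$. So is the first if $\varepsilon$ is small enough, because
\[\eta e^{2T+T^2}\le H^{O(T^2)}q^{-1/2}\le q^{O(\varepsilon^2)-1/2}.\]
Finally $e^{-T^2}\le T^{-1}e^{-|\xi|^2/8}$, so $\Delta_2$ satisfies \eqref{eq:goal} as well.\qed

\section{Examples: coherent families}\label{sec:examples}

We check that the theorems of \cite[\S\S2.3--2.4]{PG} are contained in ours. All the examples of \cite[\S7]{PG} are then covered.

\subsection{Classical monodromy}
A coherent family in the classical case has bounded conductor and satisfies Definition \ref{def:adm}(1), with $G$ special linear, symplectic or special orthogonal. (The group $\mathrm{SO}_2$ cannot occur, as it acts reducibly.) The exclusion of $\mathrm{SO}_8$ in \cite{PG} is not needed.

In \cite{PG}, the covariance is chosen according to whether $t$ is real-valued. For large $q$ this agrees with our two types. For complex type, Proposition \ref{prop:model} shows that $(\operatorname{Im}t)^2$ has mean $\frac12+O(q^{-1/2})$. For real type, $t$ is real even at the singularities, because $t_{\Fc^\vee}=\overline{t_\Fc}$ everywhere for a middle extension of weight $0$ (Gabber; see \cite[Lemma 1.8.1]{MMP}).

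\subsection{Kummer sheaves}
In \cite{PG}, a Kummer sheaf $\Lc_{\chi(f)}$ must be \emph{$I$-compatible}: if $\deg f>1$, no sum of between $1$ and $\deg f$ elements of $I$, with repetitions allowed, may vanish. Taking $p$ equal elements shows that $p>\deg f$. The finite singularities then form a nonempty set with fewer than $p$ elements, and no nonzero translation preserves such a set. So \eqref{eq:shift} is impossible with $\Lc$ trivial, and the sheaf is admissible.

We have used three conventions, without each of which the statement in \cite{PG} is false.
\begin{itemize}
\item The sheaf is geometrically nontrivial. Otherwise $t$ is constant.
\item In the self-dual case $t$ is normalized to be real. Otherwise $S$ lies on a line other than $\R$, and our theorems apply after a rotation.
\item The degree counts both the zeros and the poles of $f$ in $\mathbb A^1$, as does the conductor formula in \cite[\S7.3]{PG}. To see the need for this, take $p=3$, $\chi$ quadratic and $f=X(X+1)/(X+2)$, so that $t(x+1)=t(x)$. Let $\lambda\neq0$ be an $\F_3$-linear form on $\F_q$ with $\lambda(1)=0$. If $f$ were given degree $2$, every subset of $\lambda^{-1}(1)$ would be compatible. But if $I=I'+\F_3$ and $|I|=3|I'|$, the sums \eqref{eq:S} for $I$ and $I'$ differ by a factor $\sqrt3$.
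\end{itemize}

\subsection{Kloosterman sheaves}
By \cite[Theorem 4.1.1 and Chapter 11]{GKM}, $\Kl_n$ is, away from $0$, the trace function of a geometrically irreducible sheaf of weight $0$ and conductor $n+3$. It is lisse on $\mathbb G_m$, with nontrivial unipotent inertia at $0$. Both of its monodromy groups equal $\mathrm{Sp}_n$ if $n$ is even, $\mathrm{SL}_n$ if $np$ is odd, and $\mathrm{SO}_n$ or $G_2$ if $n$ is odd and $p=2$.

For $a\ne0$, the left side of \eqref{eq:shift} is unramified at $0$. An isomorphism would force inertia at $0$ to act on $\Fc$ by scalars, which it does not. So the sheaf is admissible, and the theorem in the introduction follows.

\subsection{Dependent shifts}
The shifts in a coherent family need not be asymptotically independent. For $p$ odd, $t(x)=\Kl_2(x)\Kl_2(x+1)$ gives a coherent family with group $\mathrm{SO}_4$, and the mean of $t(x)^2t(x+1)^2$ tends to $2$ rather than $1$. For $p=3$ and $\chi$ quadratic, $t(x)=\chi(x(x+1))$ satisfies $t(x)t(x+1)t(x+2)=1$ for $x\notin\F_3$, although a compatible set may contain cosets of $\F_3$. The product formula for moments in \cite[\S4.2]{PG} fails in these two cases. Proposition \ref{prop:model} allows for such dependence, so the proof above includes them.

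\begin{thebibliography}{FKMS25}

\bibitem[Bar24]{Bar} A. Barvinok, \emph{On the zeros of partition functions with multi-spin interactions}, arXiv:2406.04179.

\bibitem[BRR86]{BR} R. N. Bhattacharya and R. Ranga Rao, \emph{Normal approximation and asymptotic expansions}, Krieger, 1986.

\bibitem[DE52]{DE} H. Davenport and P. Erd\H os, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen 2 (1952), 252--265.

\bibitem[Del80]{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Dob96]{Dob} R. L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59--81.

\bibitem[FKM15]{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A 373 (2015).

\bibitem[FKMS25]{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with trace functions}, arXiv:2511.09459.

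\bibitem[FMN16]{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016.

\bibitem[Har22]{Har} A. J. Harper, \emph{A note on character sums over short moving intervals}, arXiv:2203.09448.

\bibitem[Kat88]{GKM} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.

\bibitem[Kat90]{ESDE} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.

\bibitem[Kat05]{MMP} N. M. Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Studies 159, 2005.

\bibitem[KS99]{KS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, AMS Colloquium Publications 45, 1999.

\bibitem[Lam13]{Lam} Y. Lamzouri, \emph{The distribution of short character sums}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 207--218.

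\bibitem[MZ11]{MZ} K.-H. Mak and A. Zaharescu, \emph{The distribution of values of short hybrid exponential sums on curves over finite fields}, Math. Res. Lett. 18 (2011), 155--174.

\bibitem[PG17]{PG} C. Perret-Gentil, \emph{Gaussian distribution of short sums of trace functions over finite fields}, Math. Proc. Cambridge Philos. Soc. 163 (2017), 385--422. Our references and comments are to arXiv:1609.09334.

\bibitem[PST26]{PST} S. Pai, K. Sinha and N. Thakkar, \emph{Central limit theorems for Frobenius angles of elliptic curves and related families}, arXiv:2611.16550.

\bibitem[Ric19]{Ric} G. Ricotta, \emph{Distribution of short sums of classical Kloosterman sums of prime powers moduli}, Ann. Math. Blaise Pascal 26 (2019), 101--117.

\bibitem[SS05]{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.

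\bibitem[WH26]{WH} R. Wang and J. Hu, \emph{Shared information governs multi-view planted matching}, arXiv:2611.32892.

\end{thebibliography}

\end{document}
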